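\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diss}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal convergence of the Peaceman--Rachford iteration for elliptic difference equations on non-rectangular regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating direction iteration of Peaceman and Rachford solves the five-point equations on an $N\times N$ grid to accuracy $\varepsilon$ in $\bigo(\log N\log(1/\varepsilon))$ steps when its two matrices commute. This hypothesis confines the classical theory to separable problems on rectangles. We prove the same bound without commutativity, for Lipschitz coefficients and for a class of regions that contains all Lipschitz domains and all grid regions without holes. The parameters increase and then decrease geometrically, and no relaxation is used. The order of the bound cannot be improved, even on the square. The proof identifies the splitting, up to a telescoping defect, with the Crank--Nicolson scheme for two unsplit problems.
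\end{abstract}

\section{Introduction}
Let $\Omega\subset\{1,\dots,N\}^2$ be the set of interior nodes of a plane region on a uniform grid. The five-point discretization of the Dirichlet problem for the operator $-\partial_x(a\,\partial_x)-\partial_y(b\,\partial_y)$ is a linear system
\begin{equation}\label{eq:system}
Lu^*=f,\qquad L=A+B,
\end{equation}
where the symmetric positive definite matrices $A$ and $B$ contain the differences along the rows and along the columns. Systems with matrix $I+\tau A$ or $I+\tau B$ are tridiagonal, and the alternating direction implicit (ADI) iteration of Peaceman and Rachford~\cite{PR55} solves only such systems. With $D_k=B$ for even $k$ and $D_k=A$ for odd $k$, its half steps read
\begin{equation}\label{eq:PR}
(I+\tau_kD_{k+1})u_{k+1}=(I-\tau_kD_k)u_k+\tau_kf,\qquad k\geq0,
\end{equation}
with parameters $\tau_k>0$. With one well chosen parameter, the iteration converges on every region, at the cost of $\bigo(N)$ half steps per digit~\cite{Var62}. If $AB=BA$, a cycle of parameters spread over the spectrum reduces the error by a factor $\varepsilon$ in
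\begin{equation}\label{eq:count}
\bigo\big(\log N\,\log(1/\varepsilon)\big)
\end{equation}
half steps~\cite{PR55,Wac13}. Birkhoff and Varga~\cite{BV59} showed in 1959 that commutativity essentially forces the region to be a rectangle. The experiments reported in~\cite{BVY62} nevertheless show rapid convergence on other regions, and it is a classical problem to decide whether~\eqref{eq:count} holds there. The gap between practice and theory is discussed in~\cite{BVY62,Ale78}.

Several results do not need commutativity. Pearcy~\cite{Pea62} proves convergence for sufficiently long monotone cycles, and Alefeld~\cite{Ale76} for parameters in a restricted range. Guilinger~\cite{Gui65} treats smooth initial errors on convex regions. The closest work is that of Widlund~\cite{Wid66,Wid71}, who obtains rapid convergence for suitably scaled problems with variable coefficients on rectangles. For general monotone operators, varying parameters with summable increments are studied in~\cite{LT19} for the Douglas--Rachford variant, and stationary rates are optimized in~\cite{BR26}. We know of no published bound better than $\bigo(N)$ per digit for arbitrary initial errors, even for the Laplacian on an L-shaped region.

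We prove that~\eqref{eq:count} holds for the iteration~\eqref{eq:PR} on all Lipschitz domains, and on all grid regions without holes, however irregular. For the Laplacian on a region without holes, the constants are absolute.

Our starting point is an idea of Bertoli, Besse and Vilmart~\cite{BBV20}. For a diffusion equation with a solution independent source, they observe that a splitting built on the Crank--Nicolson scheme is the Crank--Nicolson scheme for the unsplit problem. Its local errors then telescope, although the boundary conditions make each of them large. A related cancellation appears in~\cite{HV89}. In our setting, the midpoints of consecutive errors of~\eqref{eq:PR} give rise to a sequence $s_k$ that satisfies
\begin{equation}\label{eq:introCN}
s_{k+1}-s_k+\tfrac12L(\tau_ks_k+\tau_{k+1}s_{k+1})=-Y(\hat r_{k+1}-\hat r_k),\qquad Y=\tfrac12L^{-1}(A-B),
\end{equation}
where $\hat r_k=(-1)^k(u_k-u_{k+1})$. This is a Crank--Nicolson scheme for $L$ whose defect is an exact difference. A second scheme of the same form holds for $A^{-1}+B^{-1}$. When the parameters are geometric, the two defects combine into an exact energy identity, in which no commutator appears.

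Section~\ref{sec:framework} states the assumptions and the two properties of $(A,B)$ that replace commutativity. Section~\ref{sec:method} specifies the parameters. Section~\ref{sec:analysis} contains the main result (Theorem~\ref{thm:main}), the estimate of the defect (Proposition~\ref{prop:local}) and its propagation (Proposition~\ref{prop:global}). Section~\ref{sec:lower} gives the matching lower bound. The two properties are verified in Appendix~\ref{app}.

\section{Analytical framework}\label{sec:framework}
Let $N\geq2$. Real functions on $\Omega$ are extended by zero to $\Z^2$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean product and norm, and $\|v\|_H^2=\ip{Hv}{v}$ for a positive definite matrix $H$. With the forward differences $\partial_1,\partial_2$ of step one, the matrices $A$ and $B$ are defined by
\[
\|v\|_A^2=\sum_{p\in\Z^2}a(p)|\partial_1v(p)|^2,\qquad \|v\|_B^2=\sum_{p\in\Z^2}b(p)|\partial_2v(p)|^2 .
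\]
We assume that, for some $M\geq1$,
\begin{equation}\label{hyp:coef}
M^{-1}\leq a,b\leq M,\qquad |\partial_ia|,\ |\partial_ib|\leq M/N\quad(i=1,2).
\end{equation}
The spectra of $A$ and $B$ then lie in $[\lambda,\Lambda]$, with $\lambda=(MN^2)^{-1}$ and $\Lambda=4M$. We put $\kappa=\Lambda/\lambda$.

Let $Q(p,\rho)=\{p'\in\Z^2:|p'-p|_\infty\leq\rho\}$. A row or column of such a square is called \emph{blocked} if it contains a point outside $\Omega$. We assume that there is $\delta\in(0,1]$ with the following property.
\begin{itemize}
\item[(G)] For every $p\notin\Omega$ and every integer $\rho\geq1$, the square $Q(p,\rho)$ has at least $\delta\rho$ consecutive blocked rows, or at least $\delta\rho$ consecutive blocked columns.
\end{itemize}
From now on, $C$ denotes constants that depend only on $M$ and $\delta$.

\begin{remark}\label{rem:regions}
Condition \emph{(G)} is automatic for $\rho\leq1/\delta$ and for $\rho>N$. Join two points of $\Z^2\setminus\Omega$ when $|p-p'|_\infty=1$, and call the finite components holes. A path in $\Z^2\setminus\Omega$ that starts at $p$ and is stopped when it first reaches the distance $\rho$ meets $\rho+1$ consecutive rows or columns of $Q(p,\rho)$. Hence \emph{(G)} holds with $\delta=1$ if $\Omega$ has no holes, and with a given $\delta$ if all holes have diameter at least $2\delta N$. It also holds, uniformly in $N$, for the nodes of a fixed Lipschitz domain. Indeed, by the exterior cone property, every square centred outside the domain contains a square of comparable size that lies outside the domain.
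\end{remark}

Besides $L=A+B$ and $Y=\frac12L^{-1}(A-B)$, we use the matrix $\hat L=A^{-1}+B^{-1}$. The region and the coefficients enter the analysis only through the next statement.

\begin{proposition}\label{prop:hyp}
There are $K\geq1$ and $\sigma\in(0,1]$, depending only on $M$ and $\delta$, such that the following holds.
\begin{enumerate}
\item For all vectors $g,r$ and all $\alpha\in(0,1]$,
\begin{equation}\label{H1}
|\ip{Yg}{r}|\leq K\big(\alpha^{\sigma}\|g\|_{\hat L^{-1}}\|r\|_{L^{-1}}+\alpha^{\sigma-1}\|g\|\,\|r\|\big).
\end{equation}
\item For $(D,D')=(B,A)$ or $(A,B)$, for all vectors $v_0,v_1,v_2$ and all $\tau>0$,
\begin{align}
\|\min(I,\tau L)^{1/2}v_2\|&\leq K\tau^{1/2}\big(\|v_0\|_D+\|v_1\|_{D'}+\|v_2\|_D\big)\nonumber\\
&\quad+K\tau^{-1/2}\big(\|v_1-v_0\|_{D'^{-1}}+\|v_2-v_1\|_{D^{-1}}\big).\label{H2}
\end{align}
\end{enumerate}
\end{proposition}

Functions of symmetric matrices, such as $\min(I,\tau L)$, are defined by diagonalization. Estimate~\eqref{H1} expresses a small amount of elliptic regularity, far less than $H^2$-regularity. Estimate~\eqref{H2} expresses that averaging along columns, then rows, then columns, produces a function that is smooth in both directions.

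\section{The iteration with a geometric cycle of parameters}\label{sec:method}
The cycle depends on one number $\gamma\in(0,1)$. Let $n$ be the smallest even integer with $n\geq\gamma^{-1}\log(\kappa/\gamma^2)$. We set
\begin{equation}\label{eq:tau}
\tau_k=\frac{\gamma}{\Lambda}\,\e^{\gamma\min(k,\,2n-k)},\qquad 0\leq k\leq2n,
\end{equation}
and extend this sequence with period $2n$. Thus $\tau_0=\gamma/\Lambda$ and $\tau_n\geq1/(\gamma\lambda)$.

\begin{alg}[One cycle for the system~\eqref{eq:system}]\label{alg}
\
\begin{enumerate}
\item Starting from $u_0$, perform~\eqref{eq:PR} with the increasing parameters $\tau_0,\dots,\tau_{n-1}$.
\item Continue with the decreasing parameters $\tau_n,\dots,\tau_{2n-1}$, and return $u_{2n}$.
\end{enumerate}
\end{alg}

\begin{remark}
The parameter changes at every half step, so that the row solve and the column solve of a full step use different parameters, as in the general form of the ADI method~\cite{Wac13}. The constant ratio of consecutive parameters is used in Lemma~\ref{lem:energy}. We make no claim about cycles that use each parameter twice in a row.
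\end{remark}

\section{Convergence analysis without commutativity}\label{sec:analysis}
\subsection{Main results}
\begin{theorem}\label{thm:main}
Assume~\eqref{hyp:coef} and \emph{(G)}. There are $\gamma_0>0$ and $C$, depending only on $M$ and $\delta$, such that for $0<\gamma\leq\gamma_0$, for all $f$ and all $u_0$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:main}
\|u_{2n}-u^*\|_L\leq C\gamma^{\sigma/2}\|u_0-u^*\|_L .
\end{equation}
In particular, for a suitable $\gamma$ depending only on $M$ and $\delta$, the iteration~\eqref{eq:PR} with the parameters~\eqref{eq:tau} reduces the energy norm of every initial error by a factor $\varepsilon\leq1/2$ in at most $C\log N\log(1/\varepsilon)$ half steps.
\end{theorem}

\begin{remark}
The proof applies to any symmetric positive definite matrices with spectra in $[\lambda,\Lambda]$ that satisfy~\eqref{H1} and~\eqref{H2}. The count is then $\bigo(\log(2\kappa)\log(1/\varepsilon))$, with a constant that depends only on $K$ and $\sigma$.
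\end{remark}

\subsection{Preliminaries}
We study the two halves of the cycle separately. By a \emph{sweep} we mean the half steps $k=0,\dots,n$ with
\[
\tau_k=\tau_0q^k,\qquad q=\e^{\gamma}\ \text{ or }\ q=\e^{-\gamma},
\]
where $\tau_0>0$ is arbitrary for the moment. We assume $\gamma\leq\min(1/10,1/K)$, so that $n>6$. For the errors $w_k=u_k-u^*$, we define
\[
r_k=D_kw_k+D_{k+1}w_{k+1},\quad \hat r_k=(-1)^k(w_k-w_{k+1}),\quad s_k=L^{-1}r_k,\quad \hat s_k=\hat L^{-1}\hat r_k,
\]
and $\hat\tau_k=1/\tau_k$. The iteration~\eqref{eq:PR} is equivalent to
\begin{equation}\label{eq:err}
w_k-w_{k+1}=\tau_kr_k,\qquad\text{that is,}\qquad \hat r_k=(-1)^k\tau_kr_k .
\end{equation}
The increments over a full step, $y_k=w_k-w_{k+2}$ for $0\leq k<n$, satisfy
\begin{equation}\label{eq:y}
y_k=\tau_kr_k+\tau_{k+1}r_{k+1},\qquad D_ky_k=r_k-r_{k+1}.
\end{equation}
The energy and the dissipation of the sweep are
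\[
E_k=\|w_k\|_{D_k}^2+\|w_{k+1}\|_{D_{k+1}}^2,\qquad \Diss=\sum_{k=0}^{n-1}\|y_k\|_{D_k}^2 .
\]

\begin{lemma}\label{lem:CN}
We have
\begin{equation}\label{eq:split}
E_k=\|s_k\|_L^2+\|\hat s_k\|_{\hat L}^2,\qquad \|y_k\|_{D_k}^2=\|s_{k+1}-s_k\|_L^2+\|\hat s_{k+1}-\hat s_k\|_{\hat L}^2,
\end{equation}
and the two sequences satisfy the perturbed Crank--Nicolson schemes
\begin{align}
s_{k+1}-s_k+\tfrac12L(\tau_ks_k+\tau_{k+1}s_{k+1})&=-Y(\hat r_{k+1}-\hat r_k),\label{eq:CN}\\
\hat s_{k+1}-\hat s_k+\tfrac12\hat L(\hat\tau_k\hat s_k+\hat\tau_{k+1}\hat s_{k+1})&=Y^T(r_{k+1}-r_k).\label{eq:CNhat}
\end{align}
\end{lemma}
\begin{proof}
Given vectors $u,w$, let $s=L^{-1}(Au+Bw)$ and $g=B(w-s)=-A(u-s)$. Then $u=s-A^{-1}g$, $w=s+B^{-1}g$ and $w-u=\hat Lg$. Expanding, we find
\begin{equation}\label{eq:pair}
\|u\|_A^2+\|w\|_B^2=\|s\|_L^2+\|g\|_{\hat L}^2,\qquad \tfrac12(u+w)=s+Y(w-u).
\end{equation}
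Take for $u$ and $w$ the vectors of odd and of even index among $w_k,w_{k+1}$. Then $s=s_k$, $w-u=\hat r_k$ and $g=\hat s_k$. The first identity in~\eqref{eq:pair}, applied to this pair and to the difference of two consecutive pairs, gives~\eqref{eq:split}. The second gives $\frac12(w_k+w_{k+1})=s_k+Y\hat r_k$. The left-hand side changes by $-y_k/2$ from $k$ to $k+1$, and~\eqref{eq:CN} follows from~\eqref{eq:y}.

For~\eqref{eq:CNhat} we use the self-duality of the splitting (compare~\cite{Eck89}). The vectors $\hat w_k=(-1)^kD_kw_k$ satisfy
\[
D_k^{-1}\hat w_k+D_{k+1}^{-1}\hat w_{k+1}=\hat r_k,\qquad \hat w_k-\hat w_{k+1}=(-1)^kr_k=\hat\tau_k\hat r_k .
\]
So they solve~\eqref{eq:err} for the matrices $(A^{-1},B^{-1})$ and the parameters $\hat\tau_k$, with $r_k$ and $\hat r_k$ exchanged. Since $\hat L^{-1}=BL^{-1}A=AL^{-1}B$, the matrix that replaces $Y$ is $\frac12\hat L^{-1}(A^{-1}-B^{-1})=-Y^T$. Thus~\eqref{eq:CNhat} is~\eqref{eq:CN} for $\hat w_k$.
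\end{proof}

The two defects cancel in the next computation, up to a telescoping term.

\begin{lemma}\label{lem:energy}
Let
\[
\Delta_k=\|s_k\|_L^2-\|\hat s_k\|_{\hat L}^2+2\ip{Y\hat r_k}{r_k},\qquad V_k=\tau_k\|r_k\|^2+\frac{q-1}{q+1}\Delta_k .
\]
Then $V_k-V_{k+1}=\|y_k\|_{D_k}^2$, and
\begin{equation}\label{eq:diss}
\Diss\leq2\tau_0\|r_0\|^2+C\gamma(E_0+E_n).
\end{equation}
\end{lemma}
\begin{proof}
We take the scalar product of~\eqref{eq:CN} with $r_k+r_{k+1}$ and of~\eqref{eq:CNhat} with $\hat r_k+\hat r_{k+1}$, and subtract. By~\eqref{eq:err}, the middle terms contribute
\begin{align*}
&\tfrac12\ip{\tau_kr_k+\tau_{k+1}r_{k+1}}{r_k+r_{k+1}}-\tfrac12\ip{r_k-r_{k+1}}{\tau_kr_k-\tau_{k+1}r_{k+1}}\\
&\qquad=(\tau_k+\tau_{k+1})\ip{r_k}{r_{k+1}}.
\end{align*}
The right-hand sides contribute $2\ip{Y\hat r_k}{r_k}-2\ip{Y\hat r_{k+1}}{r_{k+1}}$. Hence
\[
\Delta_k-\Delta_{k+1}=(\tau_k+\tau_{k+1})\ip{r_k}{r_{k+1}} .
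\]
On the other hand,~\eqref{eq:y} gives
\[
\|y_k\|_{D_k}^2=\tau_k\|r_k\|^2-\tau_{k+1}\|r_{k+1}\|^2+(\tau_{k+1}-\tau_k)\ip{r_k}{r_{k+1}} .
\]
As $\tau_{k+1}=q\tau_k$, this proves the identity, and so $\Diss=V_0-V_n$. By~\eqref{H1} with $\alpha=1$, we have $|\ip{Y\hat r_k}{r_k}|\leq K(E_k/2+\tau_k\|r_k\|^2)$. Since $|q-1|/(q+1)\leq\gamma/2$ and $K\gamma\leq1$, it follows that $-C\gamma E_k\leq V_k\leq2\tau_k\|r_k\|^2+C\gamma E_k$, which yields~\eqref{eq:diss}.
\end{proof}

We also need a weighted form of~\eqref{H1}. Let $\omega(x)=\max(x,x^{\sigma/2})$.

\begin{lemma}\label{lem:weight}
For all $\tau>0$ and all $g$,
\[
\|\omega(\tau L)^{-1/2}Yg\|_L\leq C\big(\|g\|_{\hat L^{-1}}+\tau^{-1/2}\|g\|\big).
\]
The same holds with $L$ and $\hat L$ exchanged and $Y^T$ in place of $Y$.
\end{lemma}
\begin{proof}
Denote the bracket by $J$. Let $P_0$ be the spectral projection of $\tau L$ for $[1,\infty)$, and $P_j$ the one for $[4^{-j},4^{1-j})$, $j\geq1$. Taking $r=P_0Yg$ and $\alpha=1$ in~\eqref{H1}, we obtain
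\[
\|\omega(\tau L)^{-1/2}P_0Yg\|_L=\tau^{-1/2}\|P_0Yg\|\leq KJ .
\]
For $j\geq1$ we take $r=LP_jYg$ and $\alpha=2^{-j}$. Then $\|r\|\leq2^{1-j}\tau^{-1/2}\|r\|_{L^{-1}}$, so that $\|P_jYg\|_L\leq2K2^{-j\sigma}J$. On the range of $P_j$ we have $\omega(\tau L)^{-1/2}\leq2^{j\sigma/2}$, and the sum over $j$ converges. Finally,~\eqref{H1} is invariant under the stated exchange.
\end{proof}

\subsection{Local error}
The defects in~\eqref{eq:CN} and~\eqref{eq:CNhat} contain oscillations that the dissipation hardly sees. In the commutative case, a mode with $\tau_kA\ll1\ll\tau_kB$ satisfies $r_{k+2}\approx-r_k/q$, so that $\tau_k\|r_k\|^2$ stays almost constant over many half steps. We remove such modes by a moving average of fixed length, which is used in the proof only. Let $T$ be the shift on sequences, $(Tv)_k=v_{k+1}$, and let
\[
F_q(\zeta)=\frac{(1+q\zeta)(1+q\zeta^2)^2}{(1+q)^3}.
\]
This polynomial has degree five, and its coefficients are nonnegative with sum one. For $0\leq k\leq n-6$, we set
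\[
z_k=\big((T-1)F_q(T)r\big)_k,\qquad \hat z_k=\big((T-1)F_{1/q}(T)\hat r\big)_k .
\]
We shall use that $P(T)(\tau v)=\tau P(qT)v$ for every polynomial $P$, where $\tau v$ is the sequence $\tau_kv_k$.

\begin{proposition}\label{prop:local}
For every sweep,
\[
\sum_{k=0}^{n-6}\Big(\|z_k\|_{L^{-1}}^2+\tau_k\|z_k\|^2+\|\hat z_k\|_{\hat L^{-1}}^2+\hat\tau_k\|\hat z_k\|^2\Big)\leq C\Diss .
\]
\end{proposition}
\begin{proof}
The vector $L^{-1}z_k$ is a convex combination of $s_{i+1}-s_i$, $k\leq i\leq k+5$, and similarly for $\hat L^{-1}\hat z_k$. The first and third terms are therefore bounded by~\eqref{eq:split}. By~\eqref{eq:err}, we have $(P(T)\hat r)_k=(-1)^k\tau_k(P(-qT)r)_k$. Since
\[
(-q\zeta-1)F_{1/q}(-q\zeta)=q^3(\zeta-1)F_q(\zeta),
\]
we get $\hat z_k=(-1)^kq^3\tau_kz_k$. So the fourth term is $q^6$ times the second, and it remains to bound the second.

From~\eqref{eq:y} we deduce
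\begin{align*}
qy_{k-1}&=(1+q)\tau_kr_k+\tau_kD_{k+1}y_{k-1},\\
y_{k+1}&=(1+q)\tau_{k+1}r_{k+1}-\tau_{k+2}D_{k+1}y_{k+1}.
\end{align*}
With $G=(qT^{-1}+T)/(1+q)$, the sum of these relations is
\begin{equation}\label{eq:G}
(Gy)_k-y_k=\frac{1}{1+q}D_{k+1}\big(\tau_ky_{k-1}-\tau_{k+2}y_{k+1}\big).
\end{equation}
Let $0\leq k\leq n-5$ and $j=k+2$. We apply~\eqref{H2} with $\tau=\tau_k$, $D=D_j$, $D'=D_{j+1}$ and
\[
v_0=y_j,\qquad v_1=(Gy)_j,\qquad v_2=(G^2y)_j .
\]
Put $J_k=\sum_{i=k}^{k+4}\|y_i\|_{D_i}$. The vector $v_1$ is an average of $y_{j\pm1}$, and $v_2$ is an average of $y_j$ and $y_{j\pm2}$. Hence $\|v_0\|_D$, $\|v_1\|_{D'}$ and $\|v_2\|_D$ are at most $J_k$. By~\eqref{eq:G} at the index $j$, we have $\|v_1-v_0\|_{D'^{-1}}\leq C\tau_kJ_k$. The vector $v_2-v_1$ is an average of $(Gy-y)_{j\pm1}$, so~\eqref{eq:G} also gives $\|v_2-v_1\|_{D^{-1}}\leq C\tau_kJ_k$. Therefore
\[
\|\min(I,\tau_kL)^{1/2}v_2\|\leq C\tau_k^{1/2}J_k .
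\]
Now $y=(1+T)(\tau r)$ and $T^2G^2=(q+T^2)^2/(1+q)^2$, whence $v_2=q^2(1+q)\tau_k(F_q(T)r)_k$. With $W_k=\tau_k\min(I,\tau_kL)$, we conclude that
\[
\sum_{k=0}^{n-5}\|(F_q(T)r)_k\|_{W_k}^2\leq C\sum_{k=0}^{n-5}J_k^2\leq C\Diss .
\]
As $W_k\leq2W_{k+1}$, this implies $\sum_k\|z_k\|_{W_k}^2\leq C\Diss$. The inequality $\tau_kI\leq W_k+L^{-1}$ completes the proof.
\end{proof}

\subsection{Global error}
\begin{proposition}\label{prop:global}
Let $m$ be the number of indices $0\leq k\leq n-6$ with $\tau_kL\geq2I$, and $\hat m$ the number of those with $\hat\tau_k\hat L\geq2I$. Then
\begin{align*}
\|s_n\|_L&\leq2^{-m}\|s_0\|_L+C\big(\gamma^{\sigma/2-1}\Diss\big)^{1/2},\\
\|\hat s_n\|_{\hat L}&\leq2^{-\hat m}\|\hat s_0\|_{\hat L}+C\big(\gamma^{\sigma/2-1}\Diss\big)^{1/2}.
\end{align*}
\end{proposition}
\begin{proof}
Let $v=F_{1/q}(T)s$. Applying $F_{1/q}(T)$ to~\eqref{eq:CN}, we obtain
\begin{equation}\label{eq:filtered}
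v_{k+1}-v_k+\theta\tau_kL\tilde v_k=-Y\hat z_k,\qquad 0\leq k\leq n-6,
\end{equation}
where $\theta\tilde v=\frac12(1+qT)F_{1/q}(qT)s$ and $\theta=\frac12(1+q)F_{1/q}(q)\in[\e^{-6\gamma},\e^{6\gamma}]\subset[\frac12,2]$. The vectors $v_k$, $v_{k+1}$ and $\tilde v_k$ are convex combinations of $s_k,\dots,s_{k+6}$. By~\eqref{eq:split},
\begin{equation}\label{eq:close}
\|v_0-s_0\|_L^2+\|v_{n-5}-s_n\|_L^2+\sum_{k=0}^{n-6}\big(\|v_{k+1}-v_k\|_L^2+\|v_{k+1}-\tilde v_k\|_L^2\big)\leq C\Diss .
\end{equation}
For $x>0$, we define
\[
\xi(x)=\min(\theta x,1),\qquad \beta(x)=\frac{\xi(x)}{\theta x},\qquad \nu(x)=\xi(x)+\gamma\,(x/\gamma)^{\sigma/2}\mathbf 1_{x\leq\gamma},
\]
and we write $\xi_k,\beta_k,\nu_k$ for these functions of $\tau_kL$. Multiplying~\eqref{eq:filtered} by $\beta_k$ and rearranging gives
\begin{equation}\label{eq:euler}
(I+\xi_k)v_{k+1}=v_k+\varrho_k,
\end{equation}
where
\[
\varrho_k=(I-\beta_k)(v_{k+1}-v_k)+\xi_k(v_{k+1}-\tilde v_k)-\beta_kY\hat z_k .
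\]
The three coefficients satisfy
\[
(1-\beta)^2\leq\nu,\qquad \xi^2\leq\nu,\qquad \beta^2/\nu\leq2\gamma^{\sigma/2-1}/\omega .
\]
The first bound holds because $\beta<1$ only where $\xi=1$, and the second because $\xi\leq1$. For the third, if $x\leq\gamma$ we use $\nu\geq\gamma^{1-\sigma/2}\omega$. If $x>\gamma$, we use $\beta^2/\xi\leq2/x$ and $\omega(x)/x\leq\gamma^{\sigma/2-1}$. Together with~\eqref{eq:close}, Lemma~\ref{lem:weight} and Proposition~\ref{prop:local}, these bounds give
\begin{equation}\label{eq:rho}
\sum_{k=0}^{n-6}\|\nu_k^{-1/2}\varrho_k\|_L^2\leq C\gamma^{\sigma/2-1}\Diss .
\end{equation}

Let $\Phi_k=\prod_{i=k}^{n-6}(I+\xi_i)^{-1}$, with $\Phi_{n-5}=I$. By~\eqref{eq:euler}, we have $v_{n-5}=\Phi_0v_0+\sum_k\Phi_k\varrho_k$. Since $\Phi_k\xi_k=\Phi_{k+1}-\Phi_k$ and the parameters are geometric,
\[
\sum_{k=0}^{n-6}\Phi_k^2\nu_k\leq I+\frac{\gamma}{1-\e^{-\gamma\sigma/2}}I\leq CI .
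\]
We apply the Cauchy--Schwarz inequality to each component in an orthonormal eigenbasis of $L$ and use~\eqref{eq:rho}. This yields $\|v_{n-5}-\Phi_0v_0\|_L^2\leq C\gamma^{\sigma/2-1}\Diss$. If $\tau_kL\geq2I$ then $\xi_k=I$, so that $\|\Phi_0\|\leq2^{-m}$. The first estimate now follows from~\eqref{eq:close}.

For the second estimate, we apply $F_q(T)$ to~\eqref{eq:CNhat} and repeat the argument with $(\hat s,\hat L,\hat\tau,1/q,-Y^T,z)$ in place of $(s,L,\tau,q,Y,\hat z)$. Lemma~\ref{lem:weight} and Proposition~\ref{prop:local} cover both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the increasing sweep, $0\leq k\leq n$. Since $\tau_0\Lambda\leq\gamma$, $L\leq2\Lambda I$ and $\hat L^{-1}\leq\frac\Lambda2I$, we have
\[
\tau_0\|r_0\|^2\leq2\gamma E_0,\qquad \|\hat s_0\|_{\hat L}^2\leq\tfrac\Lambda2\tau_0^2\|r_0\|^2\leq\gamma^2E_0 .
\]
By Lemma~\ref{lem:energy}, $\Diss\leq C\gamma(E_0+E_n)$. Since $\tau_n\lambda\geq1/\gamma$, we have $\tau_kL\geq2I$ whenever $n-k\leq\gamma^{-1}\log(1/\gamma)$. Hence $m\geq1/\gamma$ and $2^{-m}\leq\gamma$. Proposition~\ref{prop:global} and~\eqref{eq:split} give
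\[
E_n\leq4\gamma^2E_0+C\gamma^{\sigma/2}(E_0+E_n).
\]
For $\gamma_0$ small enough, we obtain $E_n\leq C\gamma^{\sigma/2}E_0$.

The indices $n\leq k\leq2n$ form a decreasing sweep, because $n$ is even. The spectra of $A^{-1}$ and $B^{-1}$ lie in $[1/\Lambda,1/\lambda]$, and $\hat\tau_k$ increases from at most $\gamma\lambda$ to $\Lambda/\gamma$. Moreover $\tau_k\|r_k\|^2=\hat\tau_k\|\hat r_k\|^2$. The preceding argument therefore applies after exchanging the quantities with and without hats. It gives $E_{2n}\leq C\gamma^{\sigma/2}E_n\leq C\gamma^{\sigma}E_0$.

For $k=0$ and $k=2n$, we have $(I+\tau_0A)(w_{k+1}-w_k)=-\tau_0Lw_k$, and thus
\[
\big|E_k^{1/2}-\|w_k\|_L\big|\leq\|w_{k+1}-w_k\|_A\leq\sqrt2\,\gamma\|w_k\|_L .
\]
This proves~\eqref{eq:main}. Finally, fix $\gamma\leq\gamma_0$ such that the factor in~\eqref{eq:main} is at most $1/2$. Each cycle then halves the error and consists of $2n\leq C\log N$ half steps.
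\end{proof}

\section{Optimality of the number of steps}\label{sec:lower}
The following discrete version of the classical Zolotarev bound (see~\cite{Wac13}) shows that Theorem~\ref{thm:main} has the right order in both $N$ and $\varepsilon$. Extremely small tolerances must be excluded, because the iteration can terminate exactly on the square.

\begin{proposition}
There are absolute constants $c,N_0>0$ with the following property. Let $\Omega=\{1,\dots,N\}^2$ with $N\geq N_0$, and $a=b=1$. If $m$ half steps~\eqref{eq:PR} with arbitrary positive parameters reduce the energy norm of every initial error by a factor $\varepsilon\in(0,1)$, then
\[
m\geq\min\big(\sqrt N,\ c\log N\log(1/\varepsilon)\big).
\]
\end{proposition}
\begin{proof}
For $1\leq j\leq N$, there is a common eigenvector on which $A$ and $B$ both equal $\e^{t_j}=4\sin^2\frac{\pi j}{2N+2}$. The function $\vartheta(t)=\log|(1+\e^t)/(1-\e^t)|$ is positive, even, decreasing in $|t|$ and integrable. The assumption gives $\sum_{k<m}\vartheta(t_j+\log\tau_k)\geq\log(1/\varepsilon)$ for all $j$.

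Suppose $m\leq\sqrt N$. For $\sqrt N\leq j\leq N/2$, the gaps $t_j-t_{j-1}$ and $t_{j+1}-t_j$ are at least $c_1/j$, with $c_1>0$ absolute. We discard the indices $j$, at most $2m$ in number, for which $(t_{j-1},t_{j+1})$ contains one of the points $-\log\tau_k$. The remaining ones satisfy $\sum1/j\geq\frac12\log N-C$ and, by monotonicity,
\[
\frac{c_1}{j}\,\vartheta(t_j+\log\tau_k)\leq\int_{t_{j-1}}^{t_{j+1}}\vartheta(t+\log\tau_k)\,dt .
\]
Summing over these $j$ and over $k$ gives $c_1(\frac12\log N-C)\log(1/\varepsilon)\leq2m\int_{\mathbb R}\vartheta$.
\end{proof}

\begin{remark}
Our results concern orders of growth. We have not optimized $\gamma_0$ or tested the cycle numerically. Regions with very small isolated holes, and discontinuous coefficients, are not covered.
\end{remark}

\appendix
\section{Regularity estimates on grid regions}\label{app}
This appendix proves Proposition~\ref{prop:hyp}. Lemma~\ref{lem:smooth} is a discrete analogue of the equivalence between $K$-functionals and moduli of smoothness~\cite{JS77}. Lemma~\ref{lem:reg} is in the spirit of the fractional regularity of difference schemes~\cite{Hac81}, and its proof uses an iteration of hole-filling type~\cite{Wid71}.

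Below, $\rho$ is a positive integer, $\nabla=(\partial_1,\partial_2)$, and $\|v\|_Z$ is the Euclidean norm over a set $Z\subset\Z^2$. Let $d(p)$ be the distance from $p$ to $\Z^2\setminus\Omega$ in the maximum norm. We use four elementary tools.

\emph{Covering.} Choose a maximal set of points $p\notin\Omega$ with mutual distances greater than $\rho$. The squares $Q(p,2\rho)$ cover $\{d\leq\rho\}$ and lie in $\{d\leq2\rho\}$. The squares $Q(p,3\rho)$ have bounded overlap.

\emph{Cut-off.} The function $\chi_\rho=\min(1,\max(0,3-d/\rho))$ equals one for $d\leq2\rho$ and zero for $d\geq3\rho$. We have $|\partial_i\chi_\rho|\leq1/\rho$, and every edge along which $\chi_\rho$ varies has both ends in $\{\rho<d<4\rho\}$.

\emph{Averaging.} Let $S_i$ be the mean of the translations by $0,\dots,\rho-1$ in the direction $i$. Then
\begin{equation}\label{eq:S}
\|S_i\|\leq1,\qquad \rho\|\partial_iS_i\|\leq2,\qquad \|S_iv-v\|\leq\rho\|\partial_iv\| .
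\end{equation}

\emph{Segments.} Let $\Gamma$ be a horizontal or vertical segment with at most $17\rho$ points, and $\partial$ the difference along it. On any $\delta\rho$ or more consecutive points of $\Gamma$, there is a tent function $\psi\geq0$, zero elsewhere, with $\sum\psi=1$, $\|\psi\|\leq C\rho^{-1/2}$ and $\|\partial\psi\|\leq C\rho^{-3/2}$. The oscillation of $v$ on $\Gamma$ is at most $C\rho^{1/2}\|\partial v\|_\Gamma$. Hence
\begin{align}
\|v\|_\Gamma&\leq C\rho\|\partial v\|_\Gamma\qquad\text{if $v$ vanishes at a point of $\Gamma$},\label{eq:P1}\\
\|v\|_\Gamma&\leq C\rho\|\partial v\|_\Gamma+C\rho^{1/2}|\ip{v}{\psi}|\qquad\text{for all }v.\label{eq:P2}
\end{align}

\begin{lemma}\label{lem:layer}
For all functions $u,w$ on $\Omega$,
\[
\|w\|_{\{d\leq\rho\}}\leq C\big\|\,|u-w|+\rho|\partial_1u|+\rho|\partial_2w|\,\big\|_{\{d\leq2\rho\}} .
\]
In particular, $\|w\|_{\{d\leq\rho\}}\leq C\rho\|\nabla w\|_{\{d\leq2\rho\}}$.
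\end{lemma}
\begin{proof}
Let $Q=Q(p,2\rho)$ with $p\notin\Omega$. Suppose that (G) provides a strip $\Sigma$ of blocked rows. Then~\eqref{eq:P1} gives $\|u\|_\Sigma\leq C\rho\|\partial_1u\|_Q$, and~\eqref{eq:P2} along the columns gives $\|w\|_Q\leq C(\rho\|\partial_2w\|_Q+\|w\|_\Sigma)$. Thus
\[
\|u\|_Q+\|w\|_Q\leq C\big(\|u-w\|_Q+\rho\|\partial_1u\|_Q+\rho\|\partial_2w\|_Q\big).
\]
For a strip of blocked columns, the same bound follows by exchanging $(u,\partial_1)$ and $(w,\partial_2)$. We square and sum over the covering.
\end{proof}

\begin{lemma}\label{lem:smooth}
For all functions $u,w$ on $\Omega$ and all $\ell>0$, there is a function $v$ on $\Omega$ with
\[
\|w-v\|+\ell\|v\|_L\leq C\big(\|u-w\|+\ell\|u\|_A+\ell\|w\|_B\big).
\]
\end{lemma}
\begin{proof}
Denote the bracket by $J$. If $\ell\leq1$ we take $v=w$, since $\|w\|_A\leq\|u\|_A+C\|u-w\|$. Otherwise let $\rho=\lceil\ell\rceil$ and $\bar w=S_1S_2w$. We use~\eqref{eq:S}, writing $w=u+(w-u)$ for the first direction, to get $\|\bar w-w\|+\rho\|\nabla\bar w\|\leq CJ$. By Lemma~\ref{lem:layer}, $\|w\|_{\{d\leq4\rho\}}\leq CJ$, and so $\|\bar w\|_{\{d\leq4\rho\}}\leq CJ$. The function $v=(1-\chi_\rho)\bar w$ has the required properties.
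\end{proof}

\begin{lemma}\label{lem:reg}
There is $\sigma\in(0,1]$, depending only on $M$ and $\delta$, such that for every $\alpha\in(0,1]$, every function $s$ on $\Omega$ has a decomposition $s=s'+s''$ with
\[
\|As'\|+\|Bs'\|\leq C\alpha^{\sigma-1}\|Ls\|,\qquad \|s''\|_L\leq C\alpha^\sigma\|s\|_L .
\]
\end{lemma}
\begin{proof}
Let $s\neq0$ and $\ell=\|s\|_L/\|Ls\|$, so that $\ell\leq CN$.

We first bound the energy $\mathcal N(\rho)=\|\nabla s\|_{\{d\leq\rho\}}^2$ near the boundary. For any function $\eta$, we have
\[
\|\eta s\|_L^2=\ip{Ls}{\eta^2s}+\sum_{\text{edges }pp'}c_{pp'}\,s(p)s(p')\,(\eta(p)-\eta(p'))^2,
\]
where $c_{pp'}$ is the coefficient $a$ or $b$ of the edge. Take $\eta=\frac1m\sum_{j=0}^{m-1}\chi_{4^j\rho}$. It equals one on $\{d\leq\rho+1\}$, and its $m$ terms vary on disjoint sets of edges. With $R=2\cdot4^m$, Lemma~\ref{lem:layer} gives
\begin{align*}
\mathcal N(\rho)&\leq C\|Ls\|\,\|s\|_{\{d\leq4^m\rho\}}+\frac{C}{m^2}\sum_{j=0}^{m-1}(4^j\rho)^{-2}\|s\|_{\{d\leq4^{j+1}\rho\}}^2\\
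&\leq CR\frac{\rho}{\ell}\|s\|_L^2+\frac Cm\mathcal N(R\rho),
\end{align*}
where $C$ does not depend on $m$. We fix $m$ with $C/m\leq1/2$ and define $\sigma$ by $R^{2\sigma}=2$. For $\rho\leq\ell$, let $k$ be the largest integer with $R^k\rho\leq\ell$. Iterating $k$ times yields $\mathcal N(\rho)\leq C(2^{-k}+(R/2)^k\rho/\ell)\|s\|_L^2\leq C2^{-k}\|s\|_L^2$. Therefore
\begin{equation}\label{eq:decay}
\mathcal N(\rho)\leq C(\rho/\ell)^{2\sigma}\|s\|_L^2 ,
\end{equation}
and this is trivially true for $\rho>\ell$.

Assume now $\alpha\ell\geq1$. Let $\rho=\lfloor\alpha\ell\rfloor$ and $\zeta=S_1S_2\chi_{2\rho}$. Then $\zeta=1$ for $d\leq3\rho$ and $\zeta=0$ for $d\geq7\rho$, with $|\partial_i\zeta|\leq\rho^{-1}$ and $|\partial_i^2\zeta|\leq\rho^{-2}$. We set $s''=\zeta s$ and $s'=s-s''$. By the discrete product rule,~\eqref{hyp:coef} and $\rho\leq CN$,
\[
\|\zeta s\|_L+\rho\|L(\zeta s)-\zeta Ls\|\leq C\big(\|\nabla s\|_{\{d\leq9\rho\}}+\rho^{-1}\|s\|_{\{d\leq9\rho\}}\big)\leq C\alpha^\sigma\|s\|_L,
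\]
where the last step uses Lemma~\ref{lem:layer} and~\eqref{eq:decay}. This is the bound on $s''$, and it also gives $\|Ls'\|\leq C\alpha^{\sigma-1}\|Ls\|$. Since $s'$ vanishes on $\{d\leq3\}$, we may sum by parts on all of $\Z^2$. Using~\eqref{hyp:coef} and Young's inequality, we get
\[
\ip{As'}{Bs'}=\ip{\partial_2(a\partial_1s')}{\partial_1(b\partial_2s')}\geq\frac{1}{2M^2}\|\partial_1\partial_2s'\|^2-\frac{C}{N^2}\|\nabla s'\|^2\geq-C\|Ls'\|^2 .
\]
Hence $\|As'\|^2+\|Bs'\|^2\leq C\|Ls'\|^2$, which settles this case.

If $\alpha\ell<1$, we take $s'=s$. Note that $\|Av\|+\|Bv\|\leq C\|v\|_L$ for all $v$. For $\ell\leq1$, this gives $\|As\|+\|Bs\|\leq C\|Ls\|$. For $\ell>1$, we combine it with the decomposition for the value $1/\ell$ of $\alpha$, and obtain $\|As\|+\|Bs\|\leq C\ell^{1-\sigma}\|Ls\|\leq C\alpha^{\sigma-1}\|Ls\|$.
\end{proof}

\begin{proof}[Proof of~\eqref{H1}]
Let $g\neq0$, and decompose $s=L^{-1}r$ by Lemma~\ref{lem:reg}. We have $\ip{Yg}{r}=\frac12\ip{g}{(A-B)s}$, and the contribution of $s'$ is at most $C\alpha^{\sigma-1}\|g\|\|r\|$. Next, write $g=w-u$ with $w=B^{-1}\hat L^{-1}g$ and $u=-A^{-1}\hat L^{-1}g$. Then $\|u\|_A^2+\|w\|_B^2=\|g\|_{\hat L^{-1}}^2$. We subtract from both $u$ and $w$ the function $v$ of Lemma~\ref{lem:smooth}, with $\ell=\|g\|/\|g\|_{\hat L^{-1}}$. This gives $g=w'-u'$ with
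\[
\|w'\|\leq C\|g\|,\qquad \|u'\|_A+\|w'\|_B\leq C\|g\|_{\hat L^{-1}} .
\]
Since $\frac12(A-B)=A-\frac12L$ and $A=L-B$,
\[
\tfrac12\ip{g}{(A-B)s''}=\ip{w'-\tfrac12g}{Ls''}-\ip{w'}{Bs''}-\ip{u'}{As''} .
\]
We conclude with $\|Ls''\|\leq\|r\|+\|Ls'\|\leq C\alpha^{\sigma-1}\|r\|$ and $\|s''\|_L\leq C\alpha^\sigma\|r\|_{L^{-1}}$.
\end{proof}

\begin{proof}[Proof of~\eqref{H2}]
By symmetry, we may take $(D,D')=(B,A)$. Let $J$ be the right-hand side of~\eqref{H2} with $K=1$. If $\tau\leq1$, the claim follows from $\|v_2\|_A\leq\|v_1\|_A+C\|v_2-v_1\|_{B^{-1}}$. Otherwise, let $\rho=\lceil\sqrt\tau\,\rceil$ and
\[
\phi_1=a\,\partial_1A^{-1}(v_1-v_0),\qquad \phi_2=b\,\partial_2B^{-1}(v_2-v_1).
\]
Then $v_i-v_{i-1}=\partial_i^T\phi_i$ on $\Omega$ for $i=1,2$, and the function
\[
h=\rho\big(|\partial_2v_0|+|\partial_1v_1|+|\partial_2v_2|\big)+\rho^{-1}\big(|\phi_1|+|\phi_2|\big)
\]
satisfies $\|h\|\leq CJ$.

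We first show that $v_2$ is small near the boundary. For $p\notin\Omega$, let $Q=Q(p,8\rho)$ and $Q'=Q(p,9\rho)$. Let $\Sigma$ be any strip of at least $\delta\rho$ consecutive rows of $Q$. On a blocked column of $Q$, we bound $v_2$ by~\eqref{eq:P1}. On any other column $\Gamma$, we use~\eqref{eq:P2} with a tent function $\psi$ on $\Gamma\cap\Sigma$. Since $\psi$ is supported in $\Omega$, we have $\ip{v_2}{\psi}=\ip{v_1}{\psi}+\ip{\phi_2}{\partial_2\psi}$. Summing the squares over the columns, we obtain the first of the two inequalities
\begin{equation}\label{eq:transfer}
\|v_2\|_Q\leq C\big(\|v_1\|_\Sigma+\|h\|_{Q'}\big),\qquad \|v_1\|_Q\leq C\big(\|v_0\|_{\Sigma'}+\|h\|_{Q'}\big).
\end{equation}
The second holds for any strip $\Sigma'$ of at least $\delta\rho$ consecutive columns, by the same argument along the rows.

By (G), we can choose either $\Sigma$ or $\Sigma'$ to be blocked. In the first case, $\|v_1\|_\Sigma\leq C\|h\|_Q$ by~\eqref{eq:P1}. In the second case, $\|v_0\|_{\Sigma'}\leq C\|h\|_Q$ by~\eqref{eq:P1}, and hence $\|v_1\|_Q\leq C\|h\|_{Q'}$. In both cases~\eqref{eq:transfer} gives $\|v_2\|_Q\leq C\|h\|_{Q'}$. Summing over the covering at the scale $4\rho$, we get
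\begin{equation}\label{eq:near}
\|v_2\|_{\{d\leq4\rho\}}\leq CJ .
\end{equation}

Away from the boundary, on $\{d>\rho\}$, we have $S_2(v_2-v_1)=S_2\partial_2^T\phi_2$. By~\eqref{eq:S},
\begin{equation}\label{eq:far}
\|v_2-S_2v_1\|_{\{d>\rho\}}\leq\rho\|\partial_2v_2\|+2\rho^{-1}\|\phi_2\|\leq CJ .
\end{equation}
Let $u=(1-\chi_\rho)S_2v_1$, a function on $\Omega$. From~\eqref{eq:near} and~\eqref{eq:far}, we obtain $\|u-v_2\|\leq CJ$ and
\[
\rho\|\partial_1u\|\leq\rho\|\partial_1v_1\|+\|S_2v_1\|_{\{\rho<d<4\rho\}}\leq CJ .
\]
Lemma~\ref{lem:smooth}, with $w=v_2$ and $\ell=\sqrt\tau$, provides $v$ such that
\[
\|\min(I,\tau L)^{1/2}v_2\|\leq\|v_2-v\|+\tau^{1/2}\|v\|_L\leq CJ .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ale76} G.~Alefeld. Zur Konvergenz des Peaceman-Rachford-Verfahrens. \emph{Numer. Math.}, 26:409--419, 1976.
\bibitem{Ale78} G.~Alefeld. Some convergence results for the Peaceman-Rachford method in the noncommutative case. In \emph{Numerical Treatment of Differential Equations}, Lecture Notes in Math. 631. Springer, 1978.
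\bibitem{BBV20} G.~Bertoli, C.~Besse, and G.~Vilmart. Superconvergence of the Strang splitting when using the Crank-Nicolson scheme for parabolic PDEs with Dirichlet and oblique boundary conditions. arXiv:2011.05178, 2020.
\bibitem{BV59} G.~Birkhoff and R.~S. Varga. Implicit alternating direction methods. \emph{Trans. Amer. Math. Soc.}, 92:13--24, 1959.
\bibitem{BVY62} G.~Birkhoff, R.~S. Varga, and D.~Young. Alternating direction implicit methods. In \emph{Advances in Computers}, vol.~3, pages 189--273. Academic Press, 1962.
\bibitem{BR26} L.~Brice\~no-Arias and F.~Rold\'an. Optimal leveraging of smoothness and strong convexity for Peaceman--Rachford splitting. arXiv:2601.12190, 2026.
\bibitem{Eck89} J.~Eckstein. \emph{Splitting Methods for Monotone Operators with Applications to Parallel Optimization}. PhD thesis, MIT, 1989.
\bibitem{Gui65} W.~H. Guilinger, Jr. The Peaceman-Rachford method for small mesh increments. \emph{J. Math. Anal. Appl.}, 11:261--277, 1965.
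\bibitem{Hac81} W.~Hackbusch. On the regularity of difference schemes. \emph{Ark. Mat.}, 19:71--95, 1981.
\bibitem{HV89} W.~H. Hundsdorfer and J.~G. Verwer. Stability and convergence of the Peaceman-Rachford ADI method for initial-boundary value problems. \emph{Math. Comp.}, 53:81--101, 1989.
\bibitem{JS77} H.~Johnen and K.~Scherer. On the equivalence of the $K$-functional and moduli of continuity and some applications. In \emph{Constructive Theory of Functions of Several Variables}, Lecture Notes in Math. 571, pages 119--140. Springer, 1977.
\bibitem{LT19} D.~A. Lorenz and Q.~Tran-Dinh. Non-stationary Douglas-Rachford and alternating direction method of multipliers: adaptive stepsizes and convergence. arXiv:1801.03765, 2018.
\bibitem{PR55} D.~W. Peaceman and H.~H. Rachford, Jr. The numerical solution of parabolic and elliptic differential equations. \emph{J. Soc. Indust. Appl. Math.}, 3:28--41, 1955.
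\bibitem{Pea62} C.~Pearcy. On convergence of alternating direction procedures. \emph{Numer. Math.}, 4:172--176, 1962.
\bibitem{Var62} R.~S. Varga. \emph{Matrix Iterative Analysis}. Prentice-Hall, 1962.
\bibitem{Wac13} E.~Wachspress. \emph{The ADI Model Problem}. Springer, 2013.
\bibitem{Wid66} O.~B. Widlund. On the rate of convergence of an alternating direction implicit method in a noncommutative case. \emph{Math. Comp.}, 20:500--515, 1966.
\bibitem{Wid71} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971 (hole filling); O.~B. Widlund. On the effects of scaling of the Peaceman-Rachford method. \emph{Math. Comp.}, 25:33--41, 1971 (scaled ADI).
\end{thebibliography}
\end{document}
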